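\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\cE{\mathcal E}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\setF{\mathcal F^g_n}
\def\trel{t_{\mathrm{rel}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cl}{Cl}

\title[Mixing of the Hurwitz action]{Polynomial mixing of the Hurwitz action\\ on factorizations of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the random walk by Hurwitz moves on the factorizations of the $n$-cycle into $n-1+2g$ transpositions. That this walk is irreducible is a classical theorem, equivalent to the connectedness of a Hurwitz space. We prove that it mixes in a time polynomial in $n$ and $g$, with an exponent independent of the genus. The proof writes the uniform distribution as the square of a multilinear form defined in a Clifford algebra. We then deduce a polynomial spectral gap for all spaces of branched covers of the sphere that have a bounded number of poles and are otherwise simply branched. Finally, we show that in fixed genus the relaxation time is at least of order $n^{11/3}$.
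\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and overview of the results}
For $n\ge3$ and $g\ge0$, set $m=n-1+2g$ and let $\setF$ be the set of $m$-tuples of transpositions of $S_n$ with product $(1\,2\,\cdots\,n)$. These tuples encode the genus $g$ covers of the sphere with a single pole, of order $n$, and $m$ prescribed simple branch points. Exchanging two neighbouring branch points acts on them by a \emph{Hurwitz move}
\[
\sigma_i:(\dots,t_i,t_{i+1},\dots)\longmapsto(\dots,t_{i+1},\,t_{i+1}t_it_{i+1},\dots),\qquad 1\le i<m .
\]
The resulting action of the braid group is transitive. This goes back to Clebsch and Hurwitz \cite{Cle,Hur} for factorizations of the identity, and it holds for the transitive factorizations of any permutation \cite{Klu}. Geometrically, it says that the corresponding Hurwitz spaces are connected. Our aim is to make this quantitative: how many random moves are needed to produce a uniform factorization?

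The question is motivated by the work of F\'eray, Louf and Th\'evenin \cite{FLT} on the random generation of elements of $\setF$. Their algorithm adds handles one at a time, and is asymptotically uniform when $g$ is fixed. The Hurwitz walk is the natural local dynamics for this problem, and it makes sense for every $g$. The radius of the underlying graph was computed in genus $0$ by Adin and Roichman \cite{AR}. We are not aware of any earlier polynomial bound on the mixing time, even for $g=0$.

Analogous chains on planar structures have a long history. The flip walk on triangulations of a polygon was proposed by Aldous \cite{Ald}. Molloy, Reed and Steiger \cite{MRS} bounded its mixing time between $n^{3/2}$ and $n^{25}$, and the upper bound was recently lowered to $n^2$, up to logarithms, by Alev, Frishberg, Sarantis and Tetali \cite{AFST}. Polynomial bounds are also known for flips of planar quadrangulations \cite{CS}. In positive genus, Gross and \v Sarkovi\'c \cite{GS} obtained polynomial mixing for a chain on polygon gluings, with an exponent that grows with the genus. Our main result has an exponent that does not.

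\medskip
\emph{Convention}: permutations are composed from left to right, and $x^y=y^{-1}xy$. The letters $c$ and $C$, when they denote positive constants, may change from line to line. They are absolute, except in Section~\ref{sec:lower} where they may depend on $g$.

\subsection{Polynomial mixing in every genus}
One step of the \emph{Hurwitz walk} picks $i$ uniformly in $\{1,\dots,m-1\}$ and applies $\sigma_i$, $\sigma_i^{-1}$ or the identity, with probabilities $\frac14$, $\frac14$ and $\frac12$. The walk is reversible for the uniform distribution. Its relaxation time $\trel$ is the inverse of its spectral gap.

\begin{theorem}\label{thm:main}
For all $n\ge3$ and $g\ge0$, the Hurwitz walk on $\setF$ satisfies
\[\trel\le C\,m^8n^7(\log n)^2 .\]
Consequently, from any initial factorization, it is within total variation distance $\frac14$ of the uniform distribution after $C\,m^9n^7(\log n)^3$ steps.
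\end{theorem}

Since $|\setF|\ge n^{n-2}3^g$, the relaxation time is polylogarithmic in the number of states, uniformly in $(n,g)$.

Let us describe the proof. The indicator of the $n$-cycles is $\frac1n\det(1-\pi)$, where $\pi$ acts on the standard representation. This formula has been used to count factorizations \cite{BZ} and to study the interchange process \cite{AK}. We use its square root $\psi$, which is a multilinear function of the roots attached to the transpositions. If a function $f$ is nearly invariant under the moves, we show that $f\psi$ is nearly multilinear. It then nearly satisfies the relations of a Clifford algebra, and this forces $f$ to be nearly constant.

Two earlier ideas are related to this argument. The quadratic form that measures the failure of the Clifford relations is the spin chain Hamiltonian of Tu, Zhang and Xiang \cite{TZX}. Rapid mixing of non-local exchange walks for measures given by non-symmetric determinants was proved, by a different method, in \cite{AASV}.

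\subsection{Covers with several poles}
Let $\mu$ be a partition of $n$ with $\ell$ parts, and let now $m=n+\ell-2+2g$. We denote by $\Omega^g_\mu$ the set of $m$-tuples of transpositions that generate $S_n$ and whose product has cycle type $\mu$. Up to simultaneous conjugation, these are the connected genus $g$ covers with poles of orders $\mu_1,\dots,\mu_\ell$ and $m$ prescribed simple branch points. The Hurwitz walk induces a Markov chain on these covers, whose stationary weights are proportional to $1/|\mathrm{Aut}|$.

\begin{theorem}\label{thm:poles}
For all $n\ge3$, $\mu$ and $g$, this chain has relaxation time at most $C(2m)^{7\ell+9}$.
\end{theorem}

Thus, for a bounded number of poles, the bound is polynomial in the degree and in the genus. We do not obtain a polynomial bound when $\ell$ grows with $n$. In particular, the case $\mu=(1^n)$ with $n\to\infty$ remains open.

\subsection{A lower bound in fixed genus}
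In a typical factorization of fixed genus, most moves simply exchange two commuting transpositions. Heuristically, $n^3$ steps are needed for each transposition to interact with a bounded number of others. By analogy with the lower bound of \cite{MRS}, one might expect $\sqrt n$ such rounds to be enough, which would give $\trel\approx n^{7/2}$. The walk is in fact slower.

\begin{theorem}\label{thm:lower}
For each $g\ge0$ there is $c_g>0$ such that the Hurwitz walk on $\setF$ satisfies $\trel\ge c_g\,n^{11/3}$ for $n$ large enough.
\end{theorem}

We do not know the true exponent, and we do not expect either of our bounds to be sharp.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects elementary facts on Hurwitz moves. In Section~\ref{sec:clifford} we prove a Poincar\'e inequality in which one is also allowed to resample a single transposition. Section~\ref{sec:phase} simulates this resampling by Hurwitz moves. Theorems~\ref{thm:main} and~\ref{thm:poles} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

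\section{Preliminaries on Hurwitz moves}\label{sec:prelim}

Consider a set of $m$-tuples that is stable under the moves, with its uniform probability measure and its $L^2$ norm. We set
\[\cE(f)=\sum_{i=1}^{m-1}\|f-f\circ\sigma_i\|^2,\qquad\text{so that}\qquad \trel=4(m-1)\sup_f\frac{\Var f}{\cE(f)} .\]
Each move preserves the measure. Hence, if $W$ is a composition of moves $\sigma_i^{\pm1}$ in which each index occurs at most $q$ times, the triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:word}
\|f-f\circ W\|\le q\sqrt{m\,\cE(f)} .
\end{equation}

Applying $\sigma_i,\dots,\sigma_{j-1}$ in this order is called \emph{transporting} the $i$-th entry to position $j$. That entry becomes $t_i^{\,t_{i+1}\cdots t_j}$, and the other entries keep their values and their relative order. We call $e_i=t_i^{\,t_{i+1}\cdots t_m}$ the \emph{transported entries} of the tuple $(t_1,\dots,t_m)$.

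\begin{lemma}\label{lem:gcd}
Let $(t_1,\dots,t_m)$ be a tuple of transpositions with product $\pi$.
\begin{enumerate}
\item Deleting $t_i$ changes the product into $\pi e_i$. The $e_i$ generate the same group as the $t_i$.
\item If $\pi$ is an $n$-cycle and $p$ is a prime dividing $n$, then for some $i$ the lengths of the two cycles of $\pi e_i$ are not divisible by $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item is immediate, by downward induction on $i$ for the second assertion. For the second item, identify the ground set with $\Z/n\Z$ so that $\pi(x)=x+1$. If $e_i=(x\ \,x+k)$ with $0<k<n$, the cycles of $\pi e_i$ have lengths $k$ and $n-k$. If $p$ divided all these lengths, every $e_i$ would preserve residues modulo $p$. This is impossible, since the $e_i$ generate a transitive group.
\end{proof}

From now on, $m=n-1+2g$ and $\Omega=\Omega^g_{(n)}$ is the set of $m$-tuples whose product is any $n$-cycle. A function is \emph{symmetric} if it is invariant under simultaneous conjugation of all entries. For $r\in\{1,2\}$, define a permutation $U_r$ of $\Omega$ by
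\[U_r(H,u_1,\dots,u_r)=(H,u_1^\rho,\dots,u_r^\rho),\]
where $H$ consists of the first $m-r$ entries and $\rho$ is their product.

\begin{lemma}\label{lem:U}
Let $f$ be symmetric and set $M_r(F)=\max_j|f(F)-f(U_r^jF)|$. Then
\[\|f-f\circ U_r\|\le4\sqrt{m\,\cE(f)}\qquad\text{and}\qquad\|M_r\|^2\le16\,n^{2r+2}m\,\cE(f).\]
\end{lemma}
\begin{proof}
Applying $\sigma_{m-1},\dots,\sigma_1$ in this order sends $(t_1,\dots,t_m)$ to a conjugate of the tuple $(t_m,t_1,\dots,t_{m-1})$. Doing this $r$ times, and then transporting $u_r,\dots,u_1$ through $H$, we reach a conjugate of $U_rF$. So the first bound follows from \eqref{eq:word}.

The permutation $\rho$ has at most $r+1$ cycles, so each orbit $O$ of $U_r$ has at most $n^{r+1}$ elements. On $O$ we have $M_r^2\le|O|\sum_{F\in O}(f(F)-f(U_rF))^2$. Summing over $\Omega$ gives the second bound.
\end{proof}

\section{Factorizations and the Clifford algebra}\label{sec:clifford}

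For $f:\Omega\to\R$, let $\E_if$ be its conditional expectation given all entries except the $i$-th. We set $\cV_i(f)=\|f-\E_if\|^2$ and $\cV(f)=\sum_i\cV_i(f)$. The goal of this section is the following inequality.

\begin{proposition}\label{prop:clifford}
Every symmetric function $f$ on $\Omega$ satisfies
\[\Var f\le Cm^3\big(\cE(f)+\cV(f)\big).\]
\end{proposition}

\subsection{A square root of the uniform distribution}
Let $V\subset\R^n$ be the space of vectors with zero sum, let $N=n-1$, and let $\gamma_1,\dots,\gamma_N$ be an orthonormal basis of $V$. The transposition $(a\,b)$ acts on $V$ as the reflection $t_v$ along either of the two unit \emph{roots} $v=\pm(\mathbf e_a-\mathbf e_b)/\sqrt2$. Let $R$ be the set of all roots. For $v$ uniform in $R$, we have
\begin{equation}\label{eq:frame}
\E\langle v,x\rangle^2=|x|^2/N\qquad(x\in V).
\end{equation}
We regard multilinear forms on $V^m$ as elements of $L^2(R^m)$. By \eqref{eq:frame}, their squared norm is
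\begin{equation}\label{eq:iso}
\|\Phi\|^2=N^{-m}\sum_{a\in\{1,\dots,N\}^m}\Phi(\gamma_{a_1},\dots,\gamma_{a_m})^2 .
\end{equation}

The Clifford algebra $\Cl$ is generated by $V$, with the relations $vw+wv=2\langle v,w\rangle$. It has a basis of increasing products $\gamma_I$, for $I\subseteq\{1,\dots,N\}$, and it is isomorphic to $\bigoplus_k\Lambda^kV$ as a representation of $O(V)$. A product $v_1\cdots v_m$ of unit vectors is determined up to sign by the product of the reflections $t_{v_i}$ \cite[Chapter I]{LM}. Let $\psi(v_1,\dots,v_m)$ be the coefficient of $\gamma_1\cdots\gamma_N$ in $v_1\cdots v_m$.

\begin{lemma}\label{lem:psi}
On $R^m$, the function $\psi^2$ equals $n2^{-N}$ if $t_{v_1}\cdots t_{v_m}$ is an $n$-cycle, and $0$ otherwise.
\end{lemma}
\begin{proof}
Changing the orthonormal basis only affects the sign of $\psi$. Choose a basis in which $\pi=t_{v_1}\cdots t_{v_m}$ is a direct sum of plane rotations of angles $\theta_j$ and of blocks $\pm1$. Up to sign, $v_1\cdots v_m$ is then the product of one factor $\cos(\theta_j/2)\pm\sin(\theta_j/2)\gamma_{2j-1}\gamma_{2j}$ per rotation and one factor $\gamma_k$ per block $-1$. It follows that $\psi^2=2^{-N}\det(1-\pi)$, the determinant being taken on $V$. This determinant is $n$ for an $n$-cycle. Any other permutation fixes a nonzero vector of $V$.
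\end{proof}

We rescale $\psi$ so that $\|\psi\|=1$. Then $f\mapsto f\psi$ is an isometry from $L^2(\Omega)$ into $L^2(R^m)$. The move $\sigma_k$ lifts to a permutation of $R^m$, still denoted $\sigma_k$, which acts on the $k$-th and $(k+1)$-th variables by
\[(v,w)\longmapsto(w,wvw)=(w,-t_wv).\]
This lift preserves the Clifford product, so $\psi\circ\sigma_k=\psi$.

\subsection{Two lemmas on multilinear forms}
The first lemma shows that a Hurwitz move detects the traceless symmetric part of a bilinear form.

\begin{lemma}\label{lem:bilinear}
Let $B$ be a bilinear form on $V$, with traceless symmetric part $S$. For independent uniform roots $v$ and $w$,
\[\E\big(B(v,w)-B(w,-t_wv)\big)^2\ge2\,\E\,S(v,w)^2 .\]
\end{lemma}
\begin{proof}
We have
\[B(v,w)-B(w,-t_wv)=B(v,w)+B(w,v)-2\langle v,w\rangle B(w,w).\]
The antisymmetric and scalar parts of $B$ cancel, leaving $2S(v,w)-2\langle v,w\rangle S(w,w)$. Averaging over $v$ with \eqref{eq:frame}, we are reduced to proving $\sum_w\langle Sw,w\rangle^2\le\frac12\sum_w|Sw|^2$.

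View $S$ as a symmetric $n\times n$ matrix with zero trace and zero row sums. Set $T=\sum_{a,b}S_{ab}^2$ and $D=\sum_aS_{aa}^2$. Then $\sum_w|Sw|^2=nT$, while
\[\sum_w\langle Sw,w\rangle^2=\frac14\sum_{a,b}(S_{aa}+S_{bb}-2S_{ab})^2=\frac n2D+T .\]
Let $\Delta$ be the diagonal part of $S$ and $P$ the orthogonal projection on $V$. We have $D=\operatorname{tr}(SP\Delta P)$, and the squared Hilbert--Schmidt norm of $P\Delta P$ is $(1-\frac2n)D$. The Cauchy--Schwarz inequality gives $D\le(1-\frac2n)T$, which is the desired bound.
\end{proof}

Let $S_k$ be the orthogonal projection of $L^2(R^m)$ on the functions that are traceless symmetric bilinear forms of $(v_k,v_{k+1})$ for each value of the other variables. Let $\mathcal K$ be the space of forms $\lambda(v_1\cdots v_m)$, where $\lambda$ is a linear functional on $\Cl$.

\begin{lemma}\label{lem:chain}
Every multilinear form $\Phi$ satisfies $\operatorname{dist}(\Phi,\mathcal K)^2\le Cm^3\sum_k\|S_k\Phi\|^2$.
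\end{lemma}
\begin{proof}
For a word $a\in\{1,\dots,N\}^m$, write $\gamma_{a_1}\cdots\gamma_{a_m}=\eps(a)\gamma_{I(a)}$. Here $\eps(a)=\pm1$, and $I(a)$ is the set of letters that occur an odd number of times. Put $x(a)=\eps(a)\Phi(\gamma_{a_1},\dots,\gamma_{a_m})$. By \eqref{eq:iso}, $\Phi\mapsto x$ is an isometry for the uniform measure on words. It sends $\mathcal K$ onto the space of functions of $I(a)$.

Let $s_k$ exchange the letters in positions $k$ and $k+1$. For $i<j$, define an orthogonal projection $Q_{ij}$ as follows. If $a_i\ne a_j$, then $Q_{ij}x(a)=0$. If $a_i=a_j$, then $Q_{ij}x(a)$ is $x(a)$ minus its average over the $N$ possible values of this common letter. The sign $\eps$ changes when two distinct adjacent letters are exchanged, and it does not change when an adjacent pair $bb$ is replaced by $b'b'$. Therefore
\[\|S_k\Phi\|^2=\tfrac14\|x-x\circ s_k\|^2+\|Q_{k,k+1}x\|^2 .\]

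Write $\Sigma=\sum_k\|S_k\Phi\|^2$, and let $\bar x$ be the average of $x$ over all permutations of the positions. Each permutation is a product in which each $s_k$ is used at most $m$ times. Arguing as for \eqref{eq:word}, we get $\|x-\bar x\|^2\le4m^3\Sigma$. Similarly, $Q_{ij}$ is conjugate to $Q_{j-1,j}$ by a product of distinct $s_k$, so that $\|Q_{ij}x\|\le\|Q_{j-1,j}x\|+2\sqrt{m\Sigma}$. The nonnegative operator $Q=\sum_{i<j}Q_{ij}$ commutes with $x\mapsto\bar x$. Hence
\[\langle\bar x,Q\bar x\rangle\le\langle x,Qx\rangle\le Cm^3\Sigma .\]
It remains to show that, on functions of the letter multiplicities $(k_b)$ with prescribed parities, $Q$ has spectral gap at least $1$.

Say that site $b$ holds $\lfloor k_b/2\rfloor$ particles. Then $-Q$ generates a zero-range process, in which site $b$ sends a particle to a uniform site at rate $\binom{k_b}2$. We use the standard coupling with a second class particle. Adding a particle at a site raises its rate by $2k_b+1\ge1$. So the process started from $\eta$ plus one particle consists of the process started from $\eta$, together with an extra particle that jumps to a uniform site at rate at least $1$.

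Two configurations that differ by the position of one particle can thus be coupled so that the two extra particles jump to a common site at rate $1$. Until then, the configurations differ by at most one particle. The semigroup therefore contracts Lipschitz constants by a factor $e^{-t}$. Applying this to a nonconstant eigenfunction shows that the gap is at least $1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:clifford}}
Let $\phi=f\psi$, so that $\Var f=\operatorname{dist}(\phi,\R\psi)^2$. Let $\Pi_i$ be the orthogonal projection of $L^2(R^m)$ on the functions that are linear in $v_i$. The function $(\E_if)\psi$ is linear in $v_i$, because $\E_if$ only depends on the other variables. Hence $\|\phi-\Pi_i\phi\|^2\le\cV_i(f)$. The $\Pi_i$ commute, so the multilinear form $\Phi=\Pi_1\cdots\Pi_m\phi$ satisfies
\begin{equation}\label{eq:nearlinear}
\|\phi-\Phi\|^2\le\cV(f).
\end{equation}
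Set $\phi_k=\Pi_k\Pi_{k+1}\phi$. Since $S_k$ commutes with all the $\Pi_i$, Lemma~\ref{lem:bilinear} gives
\[\|S_k\Phi\|\le\|S_k\phi_k\|\le\|\phi_k-\phi_k\circ\sigma_k\|\le\|f-f\circ\sigma_k\|+2\big(\cV_k(f)+\cV_{k+1}(f)\big)^{1/2}.\]
By Lemma~\ref{lem:chain}, the orthogonal projection $\Phi_0$ of $\Phi$ on $\mathcal K$ then satisfies
\begin{equation}\label{eq:nearK}
\|\Phi-\Phi_0\|^2\le Cm^3\big(\cE(f)+\cV(f)\big).
\end{equation}

We finally use the symmetry of $f$. Under the diagonal action of $S_n$ on $R^m$, the form $\psi$ transforms by the sign character. So does $\phi$, and so do $\Phi$ and $\Phi_0$, because all our projections commute with this action. As a representation of $S_n$, the space $\mathcal K$ is a quotient of $\bigoplus_k\Lambda^kV$. The $\Lambda^kV$ are irreducible \cite[Proposition 3.12]{FH}, and only $\Lambda^NV$ is the sign representation. Thus $\Phi_0$ is a multiple of $\psi$, and the proposition follows from \eqref{eq:nearlinear} and \eqref{eq:nearK}.\qed

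\section{Resampling a transposition by Hurwitz moves}\label{sec:phase}

In this section we bound $\cV$ in terms of $\cE$.

\begin{proposition}\label{prop:phase}
Every symmetric function $f$ on $\Omega$ satisfies
\[\cV(f)\le Cm^4n^7(\log n)^2\,\cE(f).\]
\end{proposition}

Fix the first $m-1$ entries $G$ of an element of $\Omega$. Their product $\rho$ has two cycles $A$ and $B$, possibly of length $1$. The possible last entries are the $u=(a\,b)$ with $a\in A$ and $b\in B$. We identify this set with the group $\Z/|A|\Z\times\Z/|B|\Z$, in such a way that $U_1$ acts as the translation by $(1,1)$. The quotient by this translation is $\Z/d\Z$, where $d=\gcd(|A|,|B|)$.

If $d=1$, the powers of $U_1$ already connect all the $(G,u)$. Otherwise we need to move one end of $u$ while keeping the other fixed. We do this for one prime factor of $d$ at a time.

Let $\cW$ be the family of the following permutations of $\Omega$:
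\begin{enumerate}
\item[(a)] transport some entry of index less than $m$ to position $m-1$;
\item[(b)] do the same, then transport some entry of index less than $m-1$ to position $m-2$, then apply $U_2^j$ for some $0\le j<n$, and finally apply $\sigma_{m-2}$.
\end{enumerate}
We have $|\cW|\le2m^2n$.

\begin{lemma}\label{lem:prime}
Let $G$ be as above and let $p$ be a prime dividing $d$. There exist $W\in\cW$, an integer $L$ not divisible by $p$, and $\theta\in\{(L,0),(0,L)\}$ such that, for all $u$,
\[W(G,u+\theta)=U_2^L\,W(G,u).\]
\end{lemma}
\begin{proof}
We first find $W\in\cW$, a permutation $y$, a tuple $H$ and a transposition $e$, all depending only on $G$ and $p$, with the following properties:
\begin{itemize}
\item $W(G,u)=(H,e,u^y)$ for all $u$, and $(H,e)$ has product $\rho^y$;
\item multiplication by $e$ splits one cycle of $\rho^y$ into two cycles, whose lengths $k_1$ and $k_2$ are not divisible by $p$.
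\end{itemize}

Suppose that every transported entry of $G$ preserves $A$. By Lemma~\ref{lem:gcd}(1), so does every entry, and the entries supported in $A$ form a factorization of the cycle $A$. Lemma~\ref{lem:gcd}(2), applied to this factorization, provides an entry whose deletion splits $A$ as required. We let $W$ transport it to position $m-1$, and take $y=\mathrm{id}$.

Otherwise, some transported entry $e_1$ of $G$ joins $A$ and $B$. We transport it to position $m-1$. The first $m-2$ entries now multiply to the $n$-cycle $\zeta=\rho e_1$. Use coordinates in which $\zeta(x)=x+1$. Then $e_1=(z\ \,z+\alpha)$ for some $z$, where $\alpha=\min(|A|,|B|)$ is a multiple of $p$.

Since $p$ divides $n$, Lemma~\ref{lem:gcd}(2) applies to the first $m-2$ entries. One of them, once transported to position $m-2$, becomes $e_2=(x\ \,x+k)$ with $n/2\le k<n$ and $p\nmid k$. In particular $\alpha<k$. Take $j\equiv x-z$ modulo $n$, put $y=\zeta^j$ and apply $U_2^j$. The last three entries become
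\[(x\ \,x+k),\qquad(x\ \,x+\alpha),\qquad u^y ,\]
and the first $m-1$ entries multiply to $\zeta e_1^y=\rho^y$. Applying $\sigma_{m-2}$ puts $e=(x+\alpha\ \,x+k)$ in position $m-1$. One of the cycles of $\rho^y$ is $(x+\alpha\ \cdots\ x+n-1)$, and $e$ splits it into cycles of lengths $k-\alpha$ and $n-k$. Neither is divisible by $p$, as required.

In both cases, let $L=\operatorname{lcm}(k_1,k_2)$. The product of $H$ is $\rho^ye$. Its $L$-th power is the identity on the cycle of $\rho^y$ that was split, and it agrees with $(\rho^y)^L$ on the other cycle. Therefore $U_2^L$ fixes $H$ and $e$, fixes one end of $u^y$, and advances the other end by $L$ steps along its cycle. This is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phase}]
Define
\[D(F)=\max_{W\in\cW}\Big(|f(F)-f(WF)|+M_2(WF)\Big).\]
By \eqref{eq:word} and Lemma~\ref{lem:U}, we have $\|f-f\circ W\|^2\le Cn^2m\,\cE(f)$ for each $W\in\cW$. Bounding the squared maximum by a sum over $\cW$, and using Lemma~\ref{lem:U} again, we get
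\[\|D\|^2\le Cm^3n^7\cE(f).\]

Fix $G$, and let $\theta_p$ be the translation given by Lemma~\ref{lem:prime} for the prime $p\mid d$. For all $u$ and all integers $j$, we have
\begin{align*}
|f(G,u)-f(G,u+j\theta_p)|&\le D(G,u)+D(G,u+j\theta_p),\\
|f(G,u)-f(G,u+j(1,1))|&\le M_1(G,u).
\end{align*}
The images of the $\theta_p$ generate $\Z/d\Z$. So every translation $\theta$ is the sum of a multiple of $(1,1)$ and of at most $\log_2n$ multiples of the $\theta_p$. Taking $L^2$ norms over a uniform $u$, we obtain
\[\|f(G,\cdot)-f(G,\cdot+\theta)\|\le\|M_1(G,\cdot)\|+2\log_2n\,\|D(G,\cdot)\| .\]
Half the average over $\theta$ of the squared left-hand side is the conditional variance of $f$ given $G$. Averaging over $G$ yields
\[\cV_m(f)\le Cm^3n^7(\log n)^2\cE(f).\]

Finally, let $T$ transport the $i$-th entry to position $m$. It leaves the other entries unchanged, so $\cV_i(f\circ T)=\cV_m(f)$. By \eqref{eq:word}, $\cV_i(f)\le2\cV_m(f)+2m\,\cE(f)$. Summing over $i$ concludes the proof.
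\end{proof}

\section{Proofs of the upper bounds}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be a function on $\setF$, and let $\bar f$ be its average under conjugation by the powers of $\zeta=(1\,\cdots\,n)$. Conjugation commutes with the moves, so $\cE(\bar f)\le\cE(f)$. Moreover $\bar f$ extends to a symmetric function on $\Omega$, with the same variance and the same value of $\cE$. Propositions~\ref{prop:clifford} and~\ref{prop:phase} give
\[\Var\bar f\le Cm^7n^7(\log n)^2\cE(f).\]
Transporting the first entry to position $m$ yields $(t_2,\dots,t_m,t_1^\zeta)$. Repeating this $m$ times conjugates the whole tuple by $\zeta$. Hence $\|f-\bar f\|\le mn\sqrt{m\,\cE(f)}$ by \eqref{eq:word}, and the bound on $\trel$ follows.

The mixing time of a lazy reversible chain is at most $\lceil\trel\log(4/\pi_{\min})\rceil$, where $\pi_{\min}$ is the smallest stationary probability \cite[Chapter 12]{LP}. Here $1/\pi_{\min}=|\setF|\le n^{2m}$.
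\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
Let $r=\ell-1$ and let $f$ be a symmetric function on $\Omega^g_\mu$. We work with sums rather than averages, and set $\mathcal D=|\Omega^g_\mu|\,\cE(f)$. Let $\Omega'\subseteq\Omega^g_\mu$ be the set of tuples $(H,u_1,\dots,u_r)$ such that the product $\zeta$ of $H$ is an $n$-cycle.

We first route every tuple to $\Omega'$. Consider a transitive tuple whose product $\pi$ has several cycles. By Lemma~\ref{lem:gcd}(1), some transported entry $e$ joins two of them. Deleting this entry leaves the product $\pi e$, which has one cycle less. The remaining tuple is still transitive, since the two ends of $e$ lie in the same cycle of $\pi e$. Iterating, we send each element of $\Omega^g_\mu$ into $\Omega'$ by one of at most $m^r$ compositions of $r$ transports. By \eqref{eq:word}, for any constant $\alpha$,
\begin{equation}\label{eq:route}
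\sum_{\Omega^g_\mu}(f-\alpha)^2\le2m^r\Big(r^2m\,\mathcal D+\sum_{\Omega'}(f-\alpha)^2\Big).
\end{equation}

Partition $\Omega'$ into classes, according to the orbit of $(\zeta,u_1,\dots,u_r)$ under conjugation. There are at most $n^{2r}$ classes. Each class is a union of copies of $\setF$, on all of which $f$ has the same mean. By Theorem~\ref{thm:main}, the sum over $\Omega'$ of the squared deviations of $f$ from its class means is at most $Cm^7n^8\mathcal D$.

To compare these means, consider the Hurwitz moves among $u_1,\dots,u_r$, together with the twist
\[(H,u_1,u_2,\dots,u_r)\longmapsto(H^{u_1},u_1^{\zeta u_1},u_2,\dots,u_r).\]
The twist is a composition of moves that uses each index at most twice. All these maps send classes bijectively onto classes.

They also act transitively on the set of classes. Indeed, by Riemann's existence theorem, the classes are the monodromy data of the polynomials $\lambda\prod_i(z-z_i)^{\mu_i}$ with distinct $z_i$ and $r$ prescribed distinct nonzero critical values. Our maps are the standard generators of the braid group of $r$ points in $\C^*$, acting on these data \cite[Chapter 5]{LZ}. The polynomials of this form with $r$ distinct nonzero critical values are parametrized by a nonempty Zariski open subset of $\C^{\ell+1}$, which is connected. This proves transitivity.

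So all classes have the same size $s$, and by \eqref{eq:word} the means on two adjacent classes differ by at most $(4m\mathcal D/s)^{1/2}$. Taking for $\alpha$ the mean on one class, we get
\[\sum_{\Omega'}(f-\alpha)^2\le C\big(m^7n^8+mn^{6r}\big)\mathcal D .\]
We insert this in \eqref{eq:route} and use $n\le2m$.
\end{proof}

\section{The lower bound}\label{sec:lower}

In this section $g$ is fixed and $n$ is large. We view a factorization as a graph, and build a test function that approximates the mean distance to the core of this graph while being much less sensitive to local changes. As in homogenization theory, this is done by adding a corrector, here one at each scale. We set $\kappa=1.336$, and note that $\kappa>4/3$.

\subsection{A substitute for the length of a word}
Consider words $w=(w_1,\dots,w_{|w|})$ with letters in $(\eps,1]$, and set $w_0=w_{|w|+1}=0$. For $0\le i\le|w|$, the \emph{gap} $i$ lies between $w_i$ and $w_{i+1}$. For $i\ge1$ and $i+r-1\le|w|$, let $w^{i,r}$ be obtained by \emph{closing} the gaps $i,\dots,i+r-1$. This means that $w_i,\dots,w_{i+r}$ are replaced by their minimum. Let $\P_\eps$ be the probability measure with constant density $\eps$ on $\bigsqcup_{j\ge0}(\eps,1]^j$.

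\begin{lemma}\label{lem:words}
For $A\ge2$ and $0<\eps\le1/A$, there is a function $\Lambda$ on words such that $0\le\Lambda(w)\le C(|w|+1)/\eps$ and, for all $r\ge1$,
\[\E_\eps\big(\Lambda(w)-|w|-1\big)^2\le\frac C{A\eps^2},\qquad\E_\eps\sum_i\big(\Lambda(w)-\Lambda(w^{i,r})\big)^2\le Cr^3A^{\kappa-1}\eps^{\kappa-2}.\]
\end{lemma}
\begin{proof}
Let $\delta=A\eps=e^{-t}$. At time $s\in[0,t]$, the letters that are at most $e^{-s}$ cut the word into \emph{blocks}, and each block carries a value. At time $0$ the blocks are the gaps, and their values are independent with density $\nu(y)=ye^{-y}$. Values are added when two blocks merge, and otherwise they follow the flow
\[y'=-y/2-y^2/6 .\]
Let $\theta$ be the time-one map of this flow. It satisfies $\theta(0)=0$ and $\theta\le5$. Set $b=\int\theta\,d\nu$. We define $\Lambda(w)$ as the expectation, over the initial values, of $(b\delta)^{-1}\sum\theta(Y)$, where $Y$ runs over the values of the blocks at time $t$. Observe that closing a gap has the same effect on this sum as setting its initial value to $0$.

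Under $\P_\eps$, the blocks at time $t$ are independent with law $\P_\delta$, and their number is an independent geometric variable with mean $A$. Let us study one such block. It is empty with probability $e^{-t}$. Otherwise its smallest letter is $e^{-s}$, where $s$ has density $e^{s-t}$ on $[0,t]$, and the two words on either side of this letter are independent with law $\P_{e^{-s}}$. So the history of the mergers is a Yule tree of height $t$.

The law $\nu_t$ of the final value is thus the unique solution, with $\nu_0=\nu$, of
\[\partial_t\nu_t=\partial_y\big((y/2+y^2/6)\nu_t\big)+\nu_t*\nu_t-\nu_t .\]
Since $\nu*\nu=y^3e^{-y}/6$, the right-hand side vanishes at $\nu$, and $\nu_t=\nu$ for all $t$. The contribution of a block to $\Lambda$ therefore has mean $1/\delta$, as does its number of gaps. Both have second moment at most $C/\delta^2$. This proves the first estimate.

For the second estimate, let $Y$ be the final value of a block, and let $Z_i$ be this value when its $i$-th gap starts from $0$. Set $h(z)=(1+z/3)^{-3}$. The many-to-one formula for the Yule tree gives
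\[\E_\delta\sum_i(Y-Z_i)^2h(Z_i)=e^t\,\E\big[(Y_t-Z_t)^2h(Z_t)\big].\]
On the right, $Y_0\sim\nu$ and $Z_0=0$. Both coordinates follow the flow, and at rate $2$ both are increased by a common independent variable $\xi\sim\nu$.

Between jumps we have $(\log(Y-Z))'\le-\frac12-\frac Z3$ and $(\log h(Z))'=\frac Z2$. So the logarithmic derivative of $(Y-Z)^2h(Z)$ is at most $-1-Z/6$. At a jump, this quantity is multiplied on average by $\Theta(3+Z)$, where $\Theta(a)=\E(1+\xi/a)^{-3}$.

The measures $\nu$ and $\frac16\delta_0+\frac34\delta_2+\frac1{12}\delta_6$ have the same moments up to order $4$. The function $y\mapsto(1+y/a)^{-3}$ has negative fifth derivative. On $\R_+$, it therefore lies below the quartic that interpolates it at $0$ and, to first order, at $2$ and $6$. Hence, for $a\ge3$,
\[\Theta(a)\le\frac16+\frac34\Big(\frac a{a+2}\Big)^3+\frac1{12}\Big(\frac a{a+6}\Big)^3\le0.332+\frac{a-3}{12}.\]
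For the last inequality, the middle expression is $0.3317\ldots$ at $a=3$, and its derivative on $[3,\infty)$ is at most $\frac{81}{1250}+\frac1{384}<\frac1{12}$.

It follows that $-1-Z/6+2(\Theta(3+Z)-1)\le-1-\kappa$, so $e^{(1+\kappa)s}(Y_s-Z_s)^2h(Z_s)$ is a supermartingale. One more unit of flow does not increase $(Y-Z)^2h(Z)$, and it makes $h(Z)\ge h(5)$. We conclude that
\[\E_\delta\sum_i(\theta(Y)-\theta(Z_i))^2\le C\delta^\kappa .\]
Summing over the blocks and using Jensen's inequality proves the case $r=1$.

For general $r$, close the gaps one at a time. The image under $(w,i)\mapsto(w^{i,j-1},i)$ of the product of $\P_\eps$ and the counting measure, restricted to $i+j-1\le|w|$, has density at most $j$ with respect to that product. The Cauchy--Schwarz inequality then costs a factor $r\sum_{j\le r}j\le r^3$.
\end{proof}

\subsection{The word of a factorization}
Let $F$ be uniform in $\Omega$, and let $\Gamma$ be the multigraph on $\{1,\dots,n\}$ whose edges are its entries. The \emph{trunk} of $\Gamma$ is its $2$-core if $g\ge1$. If $g=0$, it is the path between two independent uniform vertices.

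Pick a further uniform vertex $x_1$, and let $x_1,\dots,x_{J+1}$ be the path from it to the trunk. When the edges of this path are removed, each $x_i$ with $i\le J$ lies in a tree $T_i$. Give the vertices independent marks, uniform in $(1/n,1]$.

Let $q(s)=s^{s-1}e^{-s}/s!$ be the Borel distribution, and set $\chi(p)=1-\sum_sq(s)(1-p)^s$. This is an increasing bijection of $[0,1]$, with $\chi(p)\sim\sqrt{2p}$ at $0$. Define the word $w=(w_1,\dots,w_J)$ by letting $w_i$ be the image under $\chi$ of the smallest mark in $T_i$. Finally, put $\eps=\chi(1/n)\asymp n^{-1/2}$ and $X(F)=\E[J+1\mid F]$.

\begin{lemma}\label{lem:law}
The law of $w$ is at most $C\,\P_\eps$, and $\Var X\ge cn$.
\end{lemma}
\begin{proof}
Inserting a pendant edge at any position does not change the number of cycles of the product. So, given the trunk, the rest of $\Gamma$ is a uniform forest rooted on it. The number $K$ of vertices of the trunk therefore satisfies $\P(K=k)=a_kq_k(n)/\mathcal Z_n$, where $\mathcal Z_n$ is a normalization and
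\[q_k(n)=q^{*k}(n)\asymp k\,n^{-3/2}\,\frac{n!}{(n-k)!\,n^k}.\]
Here $a_k=1$ if $g=0$. If $g\ge1$, then $k!\,(k-1+2g)!\,a_k$ is the number of genus $g$ factorizations of $k$-cycles of $S_k$ whose graph has no leaf.

We claim that $a_k\asymp k^\beta$ for large $k$, with $\beta=\max(0,6g-4)$. The upper bound holds because a core is a subdivision of one of finitely many graphs with at most $6g-3$ edges. For the lower bound, we follow \cite[Section 3.1]{FLT} and subdivide, at least twice, each edge of a fixed cubic unicellular map of genus $g$. A proportion $2^{-(4g-2)}$ of the edge orderings induce the rotation system of this map. They give a long cycle, since faces correspond to cycles of the product \cite[proof of Lemma 2.1]{FLT}.

It follows that $\mathcal Z_n\asymp n^{(\beta-1)/2}$, and that $b_n:=\sum_kka_kq_k(n)\le Cn^{\beta/2}$. Cutting the path, the probability that $J=j$ and $|T_i|=s_i$ for all $i\le j$ is
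\[\frac{b_{n-s_1-\dots-s_j}}{n\mathcal Z_n}\prod_iq(s_i)\le Cn^{-1/2}\prod_iq(s_i).\]
The joint density of the marks is at most $(1-1/n)^{-n}\le4$. For a set of Borel size with uniform marks in $[0,1]$, the image under $\chi$ of the smallest mark is uniform. This proves the first claim.

In a uniform forest with $k$ roots,
\[\P(J\ge j\mid K=k)=\frac{k}{k+j}\,\frac{q_{k+j}(n)}{q_k(n)}=\frac{(n-k)!}{(n-k-j)!\,n^j}.\]
So $\E[J\mid K=k]$ is at most $n/k$, and it is at least $c\sqrt n$ when $k\le\sqrt n$. The events $\{K\le\sqrt n\}$ and $\{K\ge\lambda\sqrt n\}$ have probabilities bounded away from $0$, for any fixed $\lambda$. If $g\ge1$, then $K$ is a function of $F$, and taking $\lambda$ large gives $\Var X\ge cn$.

If $g=0$, we have $\E X\ge c\sqrt n$, while $X-1$ is at most the diameter of the uniform labelled tree $\Gamma$. The height of this tree, divided by $\sqrt n$, has a limit law with full support on $(0,\infty)$ \cite{RS}. So, for any $\eta>0$, the probability that $X\le\eta\sqrt n$ is bounded away from $0$. The conclusion is the same.
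\end{proof}

We now set $f(F)=\E[\Lambda(w)\mid F]$. This is a symmetric function that depends only on $\Gamma$. By Lemmas~\ref{lem:words} and~\ref{lem:law}, $\|f-X\|^2\le Cn/A$. We fix $A$ large enough that $\Var f\ge cn$.

\subsection{Averaging over clusters: end of the proof}
The function $f$ still reacts abruptly to a single move, so we smooth it. Let $f_k$ be the average of $f$ over the orbits of the group generated by the $\sigma_j$ with $j\ne k$. Let $I$ be the set of integers in $[m/3,2m/3]$. Our test function is $\tilde f=|I|^{-1}\sum_{k\in I}f_k$.

A \emph{$k$-cluster} is a connected component of the graph formed by the entries $1,\dots,k$, or of the graph formed by the entries $k+1,\dots,m$. We write $e(S)$ for the number of edges of a cluster $S$. The moves $\sigma_j$ with $j\ne k$ preserve the vertex set and the number of edges of each cluster, and entries of distinct clusters on the same side commute. So a uniform element of an orbit is obtained as follows: each cluster independently receives a uniform element of its own Hurwitz orbit, and on each side these tuples are shuffled uniformly. The function $f$ does not depend on the shuffles.

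The edges of a cluster $S$ that lie on the path $x_1,\dots,x_{J+1}$ are consecutive, because the edges of this path are bridges. Let $w_S$ be obtained from $w$ by closing the corresponding gaps. This is the word of the graph obtained by contracting a spanning tree of $S$, the new vertex receiving the smallest of the marks. The contracted graph depends on $S$ only through its vertex set and $e(S)$. Hence $f^S=\E[\Lambda(w_S)\mid F]$ does not change when $S$ is resampled. Set
\[\mathcal M_k=\E\sum_{S\ k\text{-cluster}}e(S)\,(f-f^S)^2 .\]

\begin{lemma}\label{lem:cluster}
For $m/3\le k\le2m/3+1$, we have $\mathcal M_k\le Cn^{1-\kappa/2}(\log n)^{10}$. For $k\in I$,
\[\|f-f_k\|^2\le\mathcal M_k\qquad\text{and}\qquad\|f_k-f_k\circ\sigma_k\|^2\le\frac Cn(\mathcal M_k+\mathcal M_{k+1}).\]
\end{lemma}
\begin{proof}
Let $L=(\log n)^2$. We first show that, outside an event of superpolynomially small probability, every $k$-cluster has at most $L$ edges.

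For $g=0$, each side is a uniform subset of at most $0.7n$ edges of $\Gamma$. It is enough to treat bond percolation of parameter $3/4$, which contains such a subset with probability at least $1/2$. The tree $\Gamma$ is a Poisson$(1)$ Galton--Watson tree conditioned on an event of probability of order $n^{-3/2}$. Before conditioning, the cluster of descendants of a vertex is a subcritical tree, whose size has an exponential tail. A union bound shows that some cluster has more than $L'$ edges with probability at most $Cn^{5/2}e^{-cL'}$.

For $g\ge1$, one can delete $2g$ entries of $F$ to get a factorization of genus $0$. This map is at most $(mn^2)^{2g}$-to-one, and it cuts each cluster into at most $2g+1$ pieces. Since $|\setF|\ge|\mathcal F^0_n|$, the estimate is preserved up to a polynomial factor.

The exceptional event contributes $o(1)$ to $\mathcal M_k$, because $\Lambda(w)$ is polynomially bounded. Outside it, distinct clusters close disjoint sets of at most $L$ gaps. By Jensen's inequality and Lemmas~\ref{lem:words} and~\ref{lem:law},
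\[\mathcal M_k\le L\sum_{r\le L}\E\sum_i\big(\Lambda(w)-\Lambda(w^{i,r})\big)^2+o(1)\le CL^5n^{1-\kappa/2}.\]

The bound on $\|f-f_k\|^2$ is the Efron--Stein inequality, applied on each orbit to the independent clusters.

For the last bound, note that $f_{k+1}$ is invariant under $\sigma_k$. Thus $\|f_k-f_k\circ\sigma_k\|\le2\|f_k-f_{k+1}\|$. Let $P$ be the average over the orbits of the $\sigma_j$ with $j\notin\{k,k+1\}$. Let $S$ be the $k$-cluster containing the entry $k+1$, and let $\E_S$ be the conditional expectation that resamples this cluster alone. The operator $P$ randomizes all the other $k$-clusters and keeps $S$ in its own orbit, so $f_k=P\,\E_Sf$. Therefore
\[\|f_k-Pf\|^2\le\|\E_Sf-f\|^2\le\E(f-f^S)^2\le\frac{\mathcal M_k}{m-k}.\]
In the last step we used that the shuffle is uniform: a given cluster $S'$ of the second side occupies position $k+1$ with probability $e(S')/(m-k)$. In the same way, $\|f_{k+1}-Pf\|^2\le\mathcal M_{k+1}/(k+1)$.
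\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:cluster}, $\|\tilde f-f\|^2=o(n)$, so $\Var\tilde f\ge cn$. The move $\sigma_k$ affects only the term $f_k$ in $\tilde f$. Hence
\[\cE(\tilde f)=|I|^{-2}\sum_{k\in I}\|f_k-f_k\circ\sigma_k\|^2\le Cn^{-1-\kappa/2}(\log n)^{10}.\]
Since $\tilde f$ is symmetric, the same estimates hold for its restriction to $\setF$. We obtain $\trel\ge cn^{3+\kappa/2}(\log n)^{-10}$, and $3+\kappa/2>11/3$.
\end{proof}

\end{document}
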